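# An angle-sum proof of the Arbarello–Cornalba formula $W=12\kappa_1-\delta$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arbarello and Cornalba proved that the cycle of ribbon graphs with a five-valent vertex is dual to $12\kappa_1-\delta$. We give a short proof, including the boundary term. We write down a section of a line bundle of class $-12\kappa_1$ and compute its indices. Both nonzero indices come from the fact that the angles around a vertex add up to $2\pi$.

## 1. The theorem and its earlier proofs

Let $n\ge1$, $2g-2+n>0$ and $d=6g-6+2n$. Coefficients are rational. Moduli spaces are orbifolds, and multiplicities of cycles are measured in orbifold charts.

Let $\pi$ be the universal curve over $\overline M=\overline{\mathcal M}_{g,n}$, with sections $D_i$. Put $K=\omega_\pi(\sum D_i)$ and $\kappa_1=\pi_*(c_1(K)^2)$, and let $\delta$ be the class of the boundary. Let $\alpha:\overline M\to\overline M'$ be the map to Kontsevich's compactification, which forgets the complex structure of components without marked points. Let $W\in H_{d-2}(\overline M')$ be the class of the cycle of ribbon graphs with one five-valent vertex, recalled in §2.

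**Theorem.** *For all $n\ge 1$ and all $\gamma\in H^{d-2}(\overline M')$,*
$$\int_W\gamma=\int_{\overline M}\alpha^*(\gamma)\,(12\kappa_1-\delta).$$

**Earlier proofs.**

- Penner [P] treated the open moduli space using the Weil–Petersson form. His normalization is corrected in [AC].
- Arbarello and Cornalba [AC, Proposition 1] proved the theorem for $n\geq2$. They use Kontsevich's matrix model, the Di Francesco–Itzykson–Zuber theorem, the Virasoro constraints, Harer's computation of $H^2$, and a machine-computed determinant.
- Igusa [I] proved the analogue for every $\kappa_k$ on the open moduli space, using cocycles on cyclically ordered sets and Morse theory.
- Mondello [M1] obtained the theorem for all $n\ge1$ in his solution of the Witten–Kontsevich conjecture on combinatorial classes. He passes to $n+1$ points, allows zero perimeters, constructs a retraction shrinking the extra face and a combinatorial forgetful map, and integrates a piecewise linear form for $\psi_{n+1}^2$ along the fibres. I regard this as the simplest earlier proof of the full statement.
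- Bertola and Korotkin [BK1, BK2] use phases of tau functions as sections of circle bundles. They compute the monodromy by analysing two moduli spaces of elliptic Boutroux curves.

**What is new.** The statement is known, and the contribution is the proof. From every corner of the ribbon graph we aim a hyperbolic geodesic at the puncture, and we multiply the squares of all these directions. Under a flip, this product jumps by the alternating sum of four angles. The theorem follows by adding up angles.

The proof needs no extra marked point, fibre integrals, special functions or matrix models, and no knowledge of $H^2(\overline M)$. Apart from textbook material, it uses only the foundational facts (A)–(C) below about the cell decomposition in which $W$ is defined.

Two ideas are borrowed. Writing $-2\kappa_1$ as a sum of Euler classes over the vertices is Igusa's idea, which we realize by a norm line bundle. Computing indices around pentagons and Dehn twists is the scheme of Bertola and Korotkin.

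## 2. The cell decomposition

Put $Y=\overline M\times\mathbb R_+^n$ and $Y'=\overline M'\times\mathbb R_+^n$. Both have dimension $m=d+n$.

**(A) Strebel differentials** [K, L, Z]. Each $(C,p)\in Y$ has a Strebel differential $q\in H^0(C,K^2)$ with perimeters $p$. It vanishes identically exactly on the unmarked components, and it depends continuously on $(C,p)$ [Z, §3.5]. Its critical graph, with edge lengths $l_e$, identifies $Y'$ with the complex of stable metric ribbon graphs. Letting $l_e\to0$ contracts the edge $e$.

For smooth $C$, the graph is a spine of the punctured curve, and its faces are half-infinite cylinders. Its $k$-valent vertices are the zeros of $q$ of order $k-2$.

**(B) Neighbouring cells** [H, L]. Over smooth curves the decomposition lifts to Teichmüller space times $\mathbb R^n_+$. There, a transversal to a cell is obtained by expanding its vertices into planar trees with short edges.

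A *corner* is a sector between consecutive half-edges at a vertex. The trivalent expansions of a vertex with corners $1,\dots,k$ correspond to the triangulations of the polygon with vertices $1,\dots,k$. Each triangle gives a new vertex. When the short edges are contracted, the three corners at this vertex merge into the corners that label the triangle.

**(C) Orientations** [K, §3], [M2]. On each cell put
$$\Omega=\sum_{\text{faces}}\ \sum_{i<j}dl_i\wedge dl_j ,$$
where $l_1,l_2,\dots$ are the lengths of the successive sides of the face. Faces are traversed in the sense for which $\Omega$ represents $\sum p_i^2\psi_i$. We will not need to know which sense this is.

If all valences are odd, then $\Omega$ is symplectic for fixed $p$, and the cell is oriented by $\Omega^{\rm top}\wedge dp_1\wedge\dots\wedge dp_n$. On trivalent cells this is the orientation of $Y$ given by the complex structure. The cells with one five-valent vertex and all others trivalent form a Borel–Moore cycle. By definition, its class in $H^{BM}_{m-2}(Y')=H_{d-2}(\overline M')$ is $W$.

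### Reduction to codimension two

Let $U\subset Y'$ be the open set formed by the cells of codimension at most $2$. There are five kinds of such cells. Vertices not mentioned are trivalent.

| cell | codimension | graph |
|---|---|---|
| chamber | 0 | trivalent |
| wall | 1 | one four-valent vertex |
| square | 2 | two four-valent vertices |
| pentagon | 2 | one five-valent vertex |
| nodal | 2 | one node, with a univalent vertex on each branch |

Indeed, for a smooth curve Euler's formula gives codimension $\sum(\operatorname{val}v-3)$. For a curve with one node and no unmarked component it gives
$$2+\sum_{\text{branches of the node}}(\operatorname{val}v-1)+\sum_{\text{other }v}(\operatorname{val}v-3).$$
For any other singular curve, the marked components depend on at most $d-4$ real parameters, so the codimension is at least $4$.

The proper map $Y\to Y'$ is bijective over $U$, so we regard $U$ as an open suborbifold of $Y$. It meets the boundary divisor in the union $\Delta$ of the nodal cells. Since $\dim(Y'\setminus U)\le m-3$, the restriction $H^{BM}_{m-2}(Y')\to H^{BM}_{m-2}(U)$ is injective. The theorem says that $W=\alpha_*\big((12\kappa_1-\delta)\cap[\overline M]\big)$. It therefore suffices to prove
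$$12\kappa_1\cap[U]=W|_U+[\Delta]\qquad\text{in }H^{BM}_{m-2}(U).\tag{1}$$

## 3. A line bundle and a section

### The line bundle

Let $E$ be the open subset of the total space of $\pi_*K^2$ consisting of differentials $\varphi$ that vanish identically on no component. In the universal curve over $E$, the equation $\varphi=0$ defines a divisor $Z$ of class $2c_1(K)$, which is finite and flat over $E$.

Let $N$ be the norm of $K^{-1}|_Z$. It is the line bundle on $E$ with fibres $\bigotimes_v(K_v^{-1})^{\operatorname{ord}_v\varphi}$. A frame $\tau$ of $K^{-1}$ near the zeros of $\varphi$ gives the local frame $\bigotimes_v\tau(v)^{\operatorname{ord}_v\varphi}$ of $N$. The divisor of the norm of a rational section is the push-forward of its divisor, so
$$c_1(N)=\pi_*\big(c_1(K^{-1})\cdot Z\big)=-2\kappa_1 .$$

By (A), $q$ is a continuous map $U\to E$. Put $L=q^*N^{6}$, so that
$$c_1(L)=-12\kappa_1 .$$
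Over a chamber, the fibre of $L$ is $\bigotimes_v(T_vC)^{6}$, where $v$ runs over the vertices. Only the arguments of nonzero vectors matter below, so we work modulo positive scalars.

### The section

Let $C$ be smooth, and give the punctured curve its complete hyperbolic metric. From each corner $c$ at a vertex $v$, a vertical trajectory $\rho_c$ of $q$ runs to a puncture. Let $u_c\in T_vC$ be the initial direction of the geodesic ray homotopic to $\rho_c$.

**Lemma 1.** *(a) At each vertex, the $u_c$ are distinct and have the same cyclic order as the corners.*

*(b) The $u_c$ vary continuously on each cell. If a forest of edges shrinks to length zero and $c$ merges into the corner $\bar c$, then $u_c\to u_{\bar c}$.*

*Proof.* In the hyperbolic plane the graph lifts to a tree. Its complementary regions correspond bijectively to the parabolic fixed points. The vector $u_c$ points from a lift of $v$ to the fixed point of the region containing $c$.

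Different corners at a vertex of a tree lie in different regions. So the lifts of the $\rho_c$ are arcs from $v$ to distinct ideal points, and they meet only at $v$. This gives (a).

Over Teichmüller space, the uniformization and each parabolic fixed point vary continuously. So do the lifted vertices, which are the zeros of $q$, and the two ends of a shrinking edge have the same limit. Contracting a forest does not change the set of regions. This gives (b). ∎

A trivalent vertex has three corners. Hence
$$s=\bigotimes_{\text{corners }c}u_c^{\,2}$$
is a nowhere zero section of $L$ over the chambers. By Lemma 1(b), its restriction to a chamber extends continuously to the adjacent walls, squares and pentagons.

### The jump across a wall

Number the corners at the four-valent vertex $1,2,3,4$ counterclockwise. Let $\theta_j>0$ be the counterclockwise angle from $u_j$ to $u_{j+1}$. By Lemma 1(a), $\sum\theta_j=2\pi$.

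The two adjacent chambers correspond to the diagonals $13$ and $24$. By (B), the limits of $s$ from the two sides are, up to a common factor,
$$s_{13}=(u_1^2u_2u_3^2u_4)^2,\qquad s_{24}=(u_1u_2^2u_3u_4^2)^2 .$$
Thus $s_{24}/s_{13}=e^{2i(\theta_1+\theta_3)}=e^{iJ}$, where
$$\boxed{J=\theta_1-\theta_2+\theta_3-\theta_4.}\tag{2}$$
We call the real number $J$ the *jump* from $13$ to $24$. Shifting the labels by two leaves it unchanged. Shifting them by one shows that the jump in the opposite direction is $-J$.

We remove the discontinuity by turning $s$ through half the jump on each side. At a point of a chamber, and for each edge $e$ that is not a loop, let $J_e$ be the jump out of the chamber at the point obtained by setting $l_e=0$. Summing over these edges, put
$$h=\frac{\sum_e J_e/l_e}{2\sum_e 1/l_e},\qquad \hat s=e^{ih}s .$$
Jumps are bounded, so $h\to J_e/2$ at the wall $l_e=0$. Hence $\hat s$ is continuous across the walls. It involves no choices, so it is a nowhere zero section of $L$ on the orbifold $U$ minus the cells of codimension two.

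The description of $c_1$ as the obstruction to a nowhere zero section now gives
$$-12\kappa_1\cap[U]=\sum_{\operatorname{codim}\sigma=2}\operatorname{ind}(\sigma)\,[\sigma].\tag{3}$$
Here $\operatorname{ind}(\sigma)$ is the winding number of $\hat s$, in a local frame of $L$, along a small positive meridian of $\sigma$.

Along any loop, the changes of $h$ inside the chambers add up to the sum of the jumps. Therefore
$$2\pi\cdot(\text{winding number of }\hat s)=\sum_{\text{arcs in chambers}}(\text{change of }\arg s)+\sum_{\text{walls crossed}}J .\tag{4}$$

To prove (1), we show that squares have index $0$, and that pentagons and nodal cells have index $-1$.

## 4. The indices

For a square or a pentagon, let the meridian shrink to a point of the cell. By Lemma 1, the first sum in (4) tends to $0$, and the jumps tend to the values computed from the angles at that point.

### Squares

The meridian flips each of the two four-valent vertices once in each direction. The four jumps cancel in pairs, so the index is $0$.

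### Pentagons

Number the corners at the five-valent vertex counterclockwise by $j\in\mathbb Z/5$, and let $\theta_j$ be the angle from $u_j$ to $u_{j+1}$. Let $F_j$ be the triangulation with diagonals $\{j,j+2\}$ and $\{j,j+3\}$.

Flipping $\{j,j+2\}$ in the quadrilateral $j,j+1,j+2,j+3$ turns $F_j$ into $F_{j+3}$. By (2), the jump is
$$\theta_j-\theta_{j+1}+\theta_{j+2}-(\theta_{j+3}+\theta_{j+4}).$$
The meridian
$$F_0\to F_3\to F_1\to F_4\to F_2\to F_0\tag{5}$$
uses each $j$ once. Its jumps therefore add up to $-\sum\theta_j=-2\pi$, and the winding number along (5) is $-1$. We check in §5 that (5) is the positive meridian.

### Nodal cells

Take a Kuranishi chart at a point $(C_0,p)$ of a nodal cell. Near the node, the family is the neck $xy=t$, $|x|,|y|<1$, and $\Delta=\{t=0\}$.

For $t\neq0$ write $x=e^{iz}$. The neck becomes a horizontal strip modulo $z\mapsto z+2\pi$, with lower end $|x|=1$ and upper end $|y|=1$. "East" means increasing $\operatorname{Re}z$. The vector field $\partial_z=ix\partial_x=-iy\partial_y$ is a frame of $K^{-1}$ on the neck, also for $t=0$. Together with frames near the other vertices, it gives a local frame of $L$.

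**The meridian.** In the graph of $C_0$, replace the node by a short cycle $\beta$. Attach the two edges that ended at the node to opposite sides of $\beta$. By (A), the resulting curves are close to $C_0$. The zeros of $q$ on $C_0$ away from the node are simple, so by continuity of $q$ no short edge ends near them. Hence $\beta$ lies in the neck. It is an embedded cycle in a spine, so it is essential and goes once around the neck.

Start with both edges attached at the same point of $\beta$, which is a point of a wall. Slide the upper edge once around $\beta$ eastwards, keeping the length of $\beta$ and all other lengths fixed. This is a loop $\lambda$ with one arc in a chamber and one wall crossing.

The monodromy of $\lambda$ is the Dehn twist that turns the upper end of the neck once eastwards relative to the lower end. Since $\operatorname{Re}z=\arg t-\arg y$, increasing $\arg t$ by $2\pi$ has the same monodromy. The part $\{t\ne0\}$ of the Kuranishi chart is an open subset of Teichmüller space modulo this twist. So $\lambda$ closes up in the chart and is a positive meridian of $\Delta$.

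**Vertices outside the neck contribute nothing.** Let $c$ be a corner at such a vertex $v$. In the universal cover, aim a geodesic from $v$ at $\rho_c(r)$, and let $r$ decrease from $\infty$ to $0$. This deforms $u_c$, continuously along $\lambda$, into the tangent direction of $\rho_c$ at $v$. That direction extends continuously over $t=0$, because $v$ remains a simple zero of $q$. So $u_c$ has winding number $0$.

**A convenient frame on the neck.** Uniformize the punctured curve by the strip $|\operatorname{Im}w|<\pi/2$, so that $\beta$, run eastwards, acts by $w\mapsto w+\ell$ with $\ell>0$. This fixes $w$ up to a real translation. The inclusion of the neck lifts to an injective holomorphic function $w(z)$ with $w(z+2\pi)=w(z)+\ell$.

As in Hopf's proof of the Umlaufsatz, consider the difference quotients
$$\frac{w(z+r)-w(z)}{r},\qquad 0\le r\le2\pi .$$
They are nowhere zero functions on the neck and vary continuously along $\lambda$. They deform $w'(z)$ into the positive constant $\ell/2\pi$. So in (4) we may measure arguments against $\partial_w$ instead of $\partial_z$.

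**The angle sum.** The lift of $\beta$ separates the two boundary lines of the $w$-strip. If $c$ is a corner on the upper side of $\beta$, then $u_c$ points to a cusp on the upper boundary line. Vertical segments of the strip are geodesics, so $u_c$ never points straight down. It therefore has a continuous argument $\phi_c\in(-\pi/2,3\pi/2)$. Likewise, a corner on the lower side has a continuous argument $\phi_c\in(\pi/2,5\pi/2)$. The neck contributes $2\sum\phi_c$ to $\arg s$, summed over its six corners.

At the wall, number the corners $1,2,3,4$ in the order north-east, north-west, south-west, south-east. The counterclockwise arc from $u_1$ to $u_2$ does not contain $u_3$, so all its directions point to the upper boundary line. Hence $\phi_2-\phi_1=\theta_1$. In the same way, $\phi_4-\phi_3=\theta_3$.

At the start of $\lambda$ the upper edge is just east of the lower one, which is the diagonal $24$. At the end it is just west of it, which is the diagonal $13$. So along the arc, $\arg s$ changes by
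$$2(\phi_1+\phi_3)-2(\phi_2+\phi_4)=-2(\theta_1+\theta_3).$$
The loop closes by crossing from $13$ to $24$. The right side of (4) is therefore
$$-2(\theta_1+\theta_3)+(\theta_1-\theta_2+\theta_3-\theta_4)=-(\theta_1+\theta_2+\theta_3+\theta_4)=-2\pi .$$
Every nodal cell has index $-1$.

## 5. The orientation of the pentagons

**Lemma 2.** *With the orientations (C), all pentagons have the same index $\varepsilon=\pm1$, independent of $g$ and $n$.*

*Proof.* Work in a chamber, with fixed perimeters. Let $e$ be an edge that is not a loop. Let the half-edges at its two ends be $e,e_1,e_2$ and $e,e_3,e_4$, in counterclockwise order, and write $l_i=l_{e_i}$. We use the standard vector field (compare [K], [CMS, §6])
$$X_e=\partial_{l_1}-\partial_{l_2}+\partial_{l_3}-\partial_{l_4}.$$

Up to a reversal that depends only on the convention in (C), the faces run along $e_1e_2$, $e_2\,e\,e_3$, $e_3e_4$ and $e_4\,e\,e_1$. In each of these four passages, $X_e$ transfers length between the first and last side. So it preserves the perimeters, and
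$$\iota_{X_e}\Omega=\pm\big[(dl_1+dl_2)-(dl_2+2dl_e+dl_3)+(dl_3+dl_4)-(dl_4+2dl_e+dl_1)\big]=k\,dl_e ,$$
where $k=\mp4$ is a universal constant. By linearity this also holds when some of the $e_i$ lie on the same edge.

Now suppose the chamber adjoins a pentagon $\{l_e=l_f=0\}$. The edges $e$ and $f$ share exactly one vertex. Name them so that $f$ follows $e$ counterclockwise there. Then
$$dl_f(X_e)=1,\qquad dl_e(X_f)=-1,\qquad dl_e(X_e)=dl_f(X_f)=0 .$$
So the tangent space is the $\Omega$-orthogonal direct sum of $\{dl_e=dl_f=0\}$ and the span of $X_e,X_f$. On the first summand, $\Omega$ is the form that orients the pentagon. On the second it equals $-k\,dl_e\wedge dl_f$.

Thus the normal plane of the pentagon is oriented by $-k\,dl_e\wedge dl_f$. In each chamber $F_j$, the edge $e$ is dual to $\{j,j+3\}$ and $f$ is dual to $\{j,j+2\}$. So the loop (5) always runs from the wall $l_e=0$ to the wall $l_f=0$. Whether it is a positive meridian therefore depends only on $k$. ∎

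Formula (3) now reads
$$12\kappa_1\cap[U]=-\varepsilon\,W|_U+[\Delta]$$
for all $g$ and $n$.

To find $\varepsilon$, take $\overline{\mathcal M}_{0,4}$. Here $\deg\delta=3$. Also $\deg\kappa_1=1$, since the universal curve is the pencil of conics through four points of $\mathbb P^2$ and $K$ is the pull-back of $\mathcal O(1)$. Hence $-\varepsilon\deg W=9$. For generic fixed $p$, the cycle $W$ is a finite set of points, each oriented by $\Omega^0=1$. So $\deg W\ge0$, and $\varepsilon=-1$.

This proves (1), and with it the theorem. ∎

**Two checks.** The last step used only the sign of $\deg W$, and it yields $\deg W=9$ on $\overline{\mathcal M}_{0,4}$. This agrees with the direct count of graphs in [AC, §5]. On $\overline{\mathcal M}_{1,1}$ there are no pentagons, and the theorem gives $12\kappa_1=\delta$, that is, $12\cdot\frac1{24}=\frac12$.
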